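\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gap}{\textsc{Gap}}
\newcommand{\dem}{\mathrm{dem}}

\title{Recognizing and Voting in $k$-Crossing Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An election is $k$-crossing if its voters can be lined up so that any two candidates change order at most $k$ times. We ask how well the least such $k$ can be approximated. A constant factor is achievable, as a consequence of the recent proof of the strong thin tree conjecture. Our main result is a converse: every obstruction to thinness can be turned into NP-hardness, already for fixed $k$. When voters are arranged on a tree, this identifies the exact factor at which approximate recognition turns from NP-hard to polynomial. For the crossing spanning tree problem, that factor is the optimal constant in the thin tree conjecture itself. On a line, it locates the threshold up to a factor of $3/2$. All three thresholds are at least $2$. Next, we find where two classical rules become intractable. Young's rule is NP-hard for three-crossing elections and Dodgson's rule for two-crossing elections, while Dodgson scores are NP-complete even for single-crossing elections. Finally, we show that an approximate order suffices to match the optimal Chamberlin--Courant dissatisfaction with a slightly larger committee.
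\end{abstract}

\section{Introduction}

A domain restriction is useful to an algorithm designer if it makes hard problems easier and if the structure behind it can be found. Single-crossing preferences pass both tests, but few electorates are that orderly. Constantinescu and Wattenhofer \cite{CW} therefore studied $k$-crossing elections, in which every pair of candidates may change order $k$ times along the list of voters. Every election is $k$-crossing for some $k$, and the least one, its \emph{crossing number}, measures how far it is from being one-dimensional. They gave a recognition algorithm for $k=2$, conjectured NP-completeness for $k\ge4$, and singled out recognition for larger $k$ as their foremost open problem. Hardness of exact recognition would leave the practical question open, however, since an order with a few more crossings may serve almost as well as the best one.

Paths and trees that cross each of a family of sets only a few times have also been studied in range searching \cite{ChW}, in DNA mapping \cite{GGKS} and in network design \cite{BGRS}. Exact optimization is NP-hard in these settings \cite{GGKS,BGRS,FLM}, and additive hardness is known for trees inside a given graph \cite{OZ}. The approximation algorithms of \cite{BGRS,HP} lose at least a logarithmic factor. Oveis Gharan and Saberi \cite{OS} obtained a constant factor for points and lines in the plane by rounding a linear program to a \emph{thin tree}; see also \cite{KO}. For general set families, the same approach gives a factor of $O(\log n/\log\log n)$ \cite{AGMOS}, or $\mathrm{poly}\log\log n$ for estimating the optimum \cite{AO}. Two recent preprints \cite{OA1,OA2} prove the strong thin tree conjecture, which makes the factor a constant. Thinness controls exponentially many cuts, whereas an election lists only polynomially many. One could thus hope that some other method does better.

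For winner determination, the question is at which $k$ each rule becomes hard. The Chamberlin--Courant rule is tractable for $k=2$ \cite{CW} and NP-hard for $k=3$ \cite{MSV}. Young's rule is tractable for $k=2$ \cite{CW}, and Dodgson winners can be found for $k=1$ \cite{FH}. The next value of $k$ was left open for both rules in \cite{CW}, and the complexity of Dodgson \emph{scores} for $k=1$ was left open in \cite{FH}.

\paragraph{Our Contribution.}
We show that thin trees mark the limit of efficient approximation, unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:main}). For voters on a tree there is a purely combinatorial constant $\tau\ge2$ such that distinguishing crossing number at most $k$ from more than $\theta k$ is polynomial when $\theta\ge\tau$, and NP-hard for all large fixed $k$ when $\theta<\tau$. If the tree must lie in a given graph, the threshold is exactly the optimal constant in the strong thin tree conjecture. For voters on a line, it lies between an analogous constant $\gamma\ge2$ and $3\gamma/2$. In particular, the conjecture of \cite{CW} holds for all large $k$, even if the answer may be off by a factor of $2-\varepsilon$. We also resolve the three winner determination questions above, and give an application to the Chamberlin--Courant rule.

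The finiteness of the constants and the construction of an $O(k)$-crossing order are short consequences of \cite{OA1,OA2}, which we use as a black box. Theorem~\ref{thm:main} and our results on Young's and Dodgson's rules do not depend on these preprints. We do not determine the numerical values of the constants.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[\ell:r]=\{\ell,\dots,r\}$. A \emph{profile} $\calP$ assigns to each voter $v\in V$ a linear order $\succ_v$ on a set $C$ of candidates. A candidate \emph{beats} another if more than half of the voters prefer it.

\paragraph{Young's and Dodgson's Rules.}
A \emph{Condorcet winner} beats every other candidate, and a \emph{weak} Condorcet winner is beaten by none. The \emph{Young score} of $c$ is the least number of voters whose removal makes $c$ a weak Condorcet winner. The \emph{Dodgson score} of $c$ is the least number of swaps of adjacent candidates in the rankings that make $c$ a Condorcet winner. It is enough to consider swaps that raise $c$, because placing $c$ above $a$ in a ranking costs at least their distance. Both rules elect the candidates of least score. The \emph{score problem} asks whether a given candidate has score at most a given number, and the \emph{winner problem} asks whether it is elected.

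\paragraph{$k$-Crossing Preferences.}
For a multigraph $H$ on $V$ and $S\subseteq V$, let $d_H(S)$ count the edges with exactly one end in $S$. For edge weights $x$, let $d_x(S)$ be the total weight of such edges. We call $H$ \emph{$k$-crossing} for a set family $\calF$ if $d_H(S)\le k$ for all $S\in\calF$. A profile gives the family of all sets $\{v:c\succ_v c'\}$. The profile is \emph{$k$-crossing} if some Hamiltonian path on $V$ is $k$-crossing for this family. It is \emph{$k$-crossing on a tree} if some tree on $V$ is, which for $k=1$ is the domain studied in \cite{CPS}. In the \emph{crossing spanning tree problem} \cite{BGRS}, the tree must be a spanning tree of a given connected graph on $V$. We call these the \emph{line}, \emph{tree} and \emph{graph} settings, and denote the least feasible $k$ by $\kappa$.

Conversely, every family $\calF$ arises from a profile, up to complements and trivial sets \cite{CW}. Create two candidates for each $S\in\calF$, keep the pairs in a fixed order, and let voter $v$ order the pair of $S$ according to whether $v\in S$. We therefore move freely between profiles and families.

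A \emph{tour} is a Hamiltonian cycle; throughout, vertex sets have at least three elements. The following facts are standard.

\begin{lemma}\label{lem:short}
Given a connected multigraph $H$ with all degrees even, one can compute a tour $H'$ with $d_{H'}(S)\le d_H(S)$ for all $S$. Moreover, for even $k$, a family has a $k$-crossing Hamiltonian path iff it has a $k$-crossing tour.
\end{lemma}
\begin{proof}
Follow an Euler circuit and skip repeated vertices. If a shortcut crosses $S$, then so does an edge of the walk it replaces. For the second claim, closing a path adds at most one crossing to each set, and a tour crosses each set an even number of times.
\end{proof}

\paragraph{Thinness.}
Let $\mu$ be a probability distribution over graphs on a finite set $Z$. A graph $H$ on $Z$ is \emph{$\theta$-thin} for $\mu$ if
\[
d_H(S)\le\theta\cdot\E_{H'\sim\mu}\,d_{H'}(S)\qquad\text{for all }S\subseteq Z .
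\]
We define three constants, each as the least $\theta\in[1,\infty]$ for which the stated property holds on all finite sets $Z$:
\begin{itemize}
\item $\gamma$: every distribution over tours has a $\theta$-thin tour;
\item $\tau$: every distribution over trees has a $\theta$-thin tree;
\item $\tau^*$: every distribution over trees has a $\theta$-thin tree whose edges all have positive probability.
\end{itemize}
The minima are attained because each $Z$ carries finitely many tours and trees. The strong thin tree conjecture is equivalent to $\tau^*<\infty$ \cite{KO}. We use its resolution in the following form.

\begin{theorem}[\cite{OA1,OA2}]\label{thm:thin}
There are a constant $K$ and a polynomial time algorithm which, given a $\lambda$-edge-connected loopless multigraph $G$ with multiplicities in binary, finds a spanning tree $T$ with $d_T(S)\le (K/\lambda)\,d_G(S)$ for all $S$.
\end{theorem}

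\begin{lemma}\label{lem:const}
We have $2\le\gamma\le K$ and $2\le\tau\le\tau^*\le K$.
\end{lemma}
\begin{proof}
Let $|Z|=n$ be even. A uniformly random tour crosses any given set at most $n^2/(2(n-1))$ times in expectation, and a uniformly random Hamiltonian path at most $n/2$ times. Yet every tour and every tree on $Z$ is bipartite, so it crosses some set $n$ or $n-1$ times, respectively. Hence $\gamma,\tau\ge2(n-1)/n$ for all even $n$.

For the upper bounds, let $x_e$ be the probability of edge $e$ under $\mu$, and take $\lceil Nx_e\rceil$ copies of $e$. This multigraph is $N$-edge-connected for trees and $2N$-edge-connected for tours. Applying Theorem~\ref{thm:thin} with $N\to\infty$ gives a $K$-thin or $K/2$-thin tree, respectively, in the support of $x$. In the second case, double the tree and apply Lemma~\ref{lem:short}.
\end{proof}

\paragraph{Label Cover.}
An instance is a simple bipartite graph $(U,W,E)$ with a map $\pi_{uw}:[R]\to[R]$ on each edge. A labeling $\ell:U\cup W\to[R]$ satisfies the edge $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$.

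\begin{theorem}[\cite{ALMSS,Raz}]\label{thm:lc}
For each $\delta>0$ there are an integer $R$ and a polynomial time reduction from {\sc 3Sat} to Label Cover with the following property. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\delta$ fraction of them.
\end{theorem}

\section{Recognizing $k$-Crossing Profiles}

In each of the three settings, let $\Gap(k,\theta)$ be the problem of distinguishing instances with $\kappa\le k$ from instances with $\kappa>\theta k$. This section proves our main result.

\begin{theorem}\label{thm:main}
Let $\theta\ge1$.
\begin{enumerate}
\item[(i)] In the line setting, $\Gap(k,\theta)$ is NP-hard for every sufficiently large fixed $k$ if $\theta<\gamma$. It is solvable in polynomial time for all even $k$ if $\theta\ge3\gamma/2$.
\item[(ii)] In the tree setting, $\Gap(k,\theta)$ is NP-hard for every sufficiently large fixed $k$ if $\theta<\tau$. It is solvable in polynomial time for all $k$ if $\theta\ge\tau$.
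\item[(iii)] In the graph setting, the statement of (ii) holds with $\tau^*$ in place of $\tau$.
\end{enumerate}
The algorithms remain polynomial when $k$ is part of the input.
\end{theorem}

\subsection{Polynomial Time Approximation}

Let $G$ be the given graph in the graph setting and the complete graph on $V$ otherwise. As in \cite{FLM,OS,KO}, consider the linear program
\begin{equation}\label{eq:lp}
z^*=\min\{z:\ x\text{ is in the spanning tree polytope of }G,\ \ d_x(S)\le z\text{ for all }S\in\calF\}.
\end{equation}
It can be solved in polynomial time \cite{Sch}, and $z^*\le\kappa$ in all three settings.

\begin{proof}[Proof of the algorithmic claims of Theorem~\ref{thm:main}]
An optimal $x$ in \eqref{eq:lp} is the vector of edge probabilities of a random spanning tree of $G$. Hence $\kappa\le\tau z^*$ in the tree setting and $\kappa\le\tau^*z^*$ in the graph setting. It suffices to test whether $z^*\le k$.

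On a line, we test whether some $x\ge0$ satisfies $d_x(S)\ge2$ for all $\varnothing\ne S\subsetneq V$ and $d_x(S)\le k$ for all $S\in\calF$. This takes polynomial time, with minimum cuts as the separation oracle. If $\kappa\le k$, then such an $x$ exists by Lemma~\ref{lem:short}. For the converse we follow Wolsey \cite{Wol}. The constraints $d_x(S)\ge2$ imply that $x$ dominates a convex combination of spanning trees. They also imply that, for each set $O$ of even size, $x/2$ dominates a convex combination of edge sets whose odd-degree vertices are exactly $O$ \cite{Sch}. Draw a tree, add a random such edge set to make all degrees even, and apply Lemma~\ref{lem:short}. The resulting random tour crosses every $S$ at most $\frac32d_x(S)$ times in expectation. A $\gamma$-thin tour for this distribution shows that $\kappa\le\frac32\gamma k$.
\end{proof}

These algorithms only estimate $\kappa$. To construct an order, we round \eqref{eq:lp} as in \cite{OS}.

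\begin{theorem}\label{thm:approx}
Given a $k$-crossing profile, a $2Kk$-crossing order of its voters can be found in polynomial time. In the tree and graph settings, a $K\kappa$-crossing tree can be found in polynomial time.
\end{theorem}
\begin{proof}
Compute a rational optimum $x$ of \eqref{eq:lp}, with common denominator $N$. The multigraph $Nx$ is $N$-edge-connected, so Theorem~\ref{thm:thin} gives a tree $T$ with $d_T(S)\le Kd_x(S)\le Kz^*$ for all $S\in\calF$. To get an order, double $T$, apply Lemma~\ref{lem:short} and delete an edge.
\end{proof}

This also explains what can force a profile to have many crossings. For a distribution $p$ over pairs of candidates, let the distance between two voters be the probability that they disagree on a pair drawn from $p$. By the minimax theorem, $z^*$ is the maximum over $p$ of the length of a minimum spanning tree under this distance. Since $z^*\le\kappa\le2Kz^*$, a single weighted swap distance always certifies the crossing number up to a constant factor.

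\subsection{Is a Better Factor Possible?}

In this section we turn any distribution without a thin tour or tree into a hardness result. We take many copies of its vertex set and form each member of $\calF$ from the same cut in a bundle of copies. For a satisfiable formula, the copies can be solved so that every bundle behaves on average like the distribution. For an unsatisfiable one, some bundle consists of copies that all fail on the bundle's cut.

Integrality gaps have been converted into hardness for constraint satisfaction problems in \cite{Rag,KMTV}, assuming the Unique Games Conjecture. Label Cover is enough here, and we retain perfect completeness. Our long code reduction is in the spirit of \cite{AGH}, and the decoding through disjoint lists of labels follows \cite{DGKR}. The key lemma makes no reference to graphs.

\begin{lemma}\label{lem:bundle}
Let $\mu$ be a distribution on a finite set $D$, and let $\calS$ be a finite nonempty set. For $S\in\calS$, let $f_S:D\to[0:M]$ have mean $b_S\ge1$ under $\mu$. Fix a positive integer $q$ and $\varepsilon\in(0,1]$. For every sufficiently large fixed $k$, there is a polynomial time algorithm that maps a {\sc 3Sat} formula to a set $X$ and a list of \emph{bundles} $(S,B)$, where $S\in\calS$, $B\subseteq X$ and $|B|=L_S:=\lfloor k/(b_S+\varepsilon)\rfloor$, such that:
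\begin{enumerate}
\item[(a)] If the formula is satisfiable, then some $h:X\to D$ has $\sum_{x\in B}f_S(h(x))\le k$ for every bundle $(S,B)$.
\item[(b)] Otherwise, for every coloring $\chi:X\to\calS\times[q]$ there are a bundle $(S,B)$ and $j\in[q]$ such that $\chi(x)=(S,j)$ for all $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
Q=q|\calS|,\qquad \eta=\varepsilon/3,\qquad r=\lceil M/\eta\rceil,\qquad t=\lceil (QM/\eta)^2\rceil,\qquad \delta=\frac1{2Qrt^2}.
\]
Apply Theorem~\ref{thm:lc} with this $\delta$. None of these parameters depends on $k$, and so neither does $R$.

Let $X=U\times D^R\times[Qk]$. A \emph{star} is a vertex $w\in W$ together with $r$ distinct neighbors $u_1,\dots,u_r$. A tuple $(\ell_1,\dots,\ell_r)\in[R]^r$ is \emph{consistent} for the star if the labels $\pi_{u_iw}(\ell_i)$ are all equal. A pair $(S,B)$ with $|B|=L_S$ is a bundle if, for some star, all elements of $B$ have their first coordinate in $\{u_1,\dots,u_r\}$ and
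\begin{equation}\label{eq:bundle}
\sum_{(u_i,y,a)\in B}f_S(y_{\ell_i})\le k\qquad\text{for every consistent tuple }(\ell_1,\dots,\ell_r).
\end{equation}
As $r$, $R$ and $k$ are constants, the bundles can be listed in polynomial time.

For (a), take a labeling $\ell$ that satisfies all edges and put $h(u,y,a)=y_{\ell(u)}$. The labeling restricts to a consistent tuple on every star, so \eqref{eq:bundle} gives the claim.

For (b), fix $\chi$. Give each pair $(u,y)$ a color that $\chi$ assigns to at least $k$ of the $Qk$ elements $(u,y,a)$. Then give each $u$ a color $(S,j)$ such that the set $A_u$ of those $y$ for which $(u,y)$ has this color satisfies $\mu^R(A_u)\ge1/Q$. Let $\nu_u$ be the product distribution $\mu^R$ conditioned on $A_u$, and define
\[
I_u=\{\ell\in[R]:\ \E_{y\sim\nu_u}f_S(y_\ell)>b_S+\eta\}.
\]
The list $I_u$ is short. Indeed, under $\mu^R$ the variable $Y=\sum_{\ell\in I_u}(f_S(y_\ell)-b_S)$ has mean zero and variance at most $M^2|I_u|$, so
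\[
\eta|I_u|\le\E_{\nu_u}Y\le Q\,\E_{\mu^R}|Y|\le QM\sqrt{|I_u|}.
\]
Thus $|I_u|\le t$. If $I_u$ is empty, add an arbitrary label to it.

We claim that in some star the vertices $u_1,\dots,u_r$ have the same color and the sets $\pi_{u_iw}(I_{u_i})$ are pairwise disjoint. Suppose not. For each $w$ and each color, choose a maximal collection of neighbors $u$ of that color whose sets $\pi_{uw}(I_u)$ are pairwise disjoint. It has fewer than $r$ members. Let $J_w$ be the union of the chosen sets over all colors, so $|J_w|\le Qrt$. By maximality, $\pi_{uw}(I_u)$ meets $J_w$ for every edge $uw$. Labeling each $u$ at random from $I_u$, and each non-isolated $w$ at random from $J_w$, now satisfies every edge with probability at least $1/(Qrt^2)>\delta$. This is impossible for an unsatisfiable formula, and the claim follows.

Take such a star, with color $(S,j)$, and write $L=L_S$. Draw $L$ pairs $(u_i,y)$ independently, each time choosing $i\in[r]$ uniformly and then $y\sim\nu_{u_i}$. Fix a consistent tuple. By disjointness, $\ell_i\in I_{u_i}$ holds for at most one $i$. Therefore each draw satisfies
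\[
\E\,f_S(y_{\ell_i})\le b_S+\eta+M/r\le b_S+2\eta .
\]
By Hoeffding's inequality, the sum over the $L$ draws exceeds $L(b_S+3\eta)$ with probability at most $\exp(-2L\eta^2/M^2)$. For large $k$ this is less than $R^{-r}$. Hence, for some outcome, the sum is at most $L(b_S+\varepsilon)\le k$ for all consistent tuples at once. Every drawn pair $(u_i,y)$ has at least $k\ge L$ elements $(u_i,y,a)$ of color $(S,j)$. We can thus represent the draws by $L$ distinct elements of this color, and these form the required bundle.
\end{proof}

We would like the copies in a bundle to contribute their crossings separately. A tour or tree may, however, have edges between different copies. The second coordinate of the coloring in Lemma~\ref{lem:bundle} takes care of these.

\begin{proof}[Proof of the hardness claims of Theorem~\ref{thm:main}]
We treat the three settings together. Let $\theta'$ lie strictly between $\theta$ and the relevant constant. Choose a distribution $\mu$ on a set $Z$ that witnesses the failure of the defining property for $\theta'$. Call a graph on $Z$ \emph{admissible} if it is a tour, a tree, or a tree whose edges have positive probability under $\mu$, in settings (i), (ii) and (iii) respectively.

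Fix $z_0\in Z$, let $Z'=Z\setminus\{z_0\}$, and let $\calS$ consist of the nonempty subsets of $Z'$. Let $D$ be the support of $\mu$, and put $f_S(H)=d_H(S)$ and $M=|Z|$. All means $b_S$ are at least $1$. As complementary sets have the same crossings, the choice of $\mu$ says that
\begin{equation}\label{eq:gadget}
\text{every admissible $H$ has some $S\in\calS$ with }d_H(S)>\theta'b_S .
\end{equation}
Apply Lemma~\ref{lem:bundle} with $q=2|Z'|+1$ and with $\varepsilon$ so small that $\theta'/(1+\varepsilon)>\theta$. Output
\[
V=\{z_0\}\cup(X\times Z'),\qquad \calF=\{B\times S:\ (S,B)\text{ is a bundle}\}.
\]
We call $\{x\}\times Z'$ the \emph{block} of $x$. Together with $z_0$ it forms a copy of $Z$. In setting (iii), the given graph consists of the edges of positive probability in each copy.

Suppose the formula is satisfiable. Place the graph $h(x)$ on the copy of each $x$, and let $H$ be the union. Then $d_H(B\times S)=\sum_{x\in B}f_S(h(x))\le k$ for every bundle. In (ii) and (iii), $H$ is a feasible tree. In (i), it is connected with even degrees, so Lemma~\ref{lem:short} turns it into a $k$-crossing tour. In all cases $\kappa\le k$.

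Suppose the formula is unsatisfiable. Let $H$ be any tour on $V$ in (i), and any feasible tree in (ii) and (iii). Say that distinct $x,x'\in X$ \emph{conflict} if $H$ has an edge between their blocks. Any $p$ blocks span at most $p|Z'|$ edges of $H$. Every nonempty subgraph of the conflict graph therefore has a vertex of degree at most $2|Z'|$, and the conflict graph has a proper coloring $x\mapsto j_x\in[q]$.

For each $x$, merge all vertices outside its block into $z_0$ and delete loops. This gives a connected multigraph $H_x$ on $Z$ with $d_{H_x}(S)=d_H(\{x\}\times S)$ for all $S\in\calS$. In (i) its degrees are even, and in (iii) its edges have positive probability. By Lemma~\ref{lem:short}, or by taking a spanning tree, we obtain an admissible graph that crosses no set more often than $H_x$ does. So \eqref{eq:gadget} gives $S_x\in\calS$ with $d_H(\{x\}\times S_x)>\theta'b_{S_x}$.

Now apply Lemma~\ref{lem:bundle}(b) to $\chi(x)=(S_x,j_x)$. In the resulting bundle $(S,B)$, all elements have $S_x=S$ and no two conflict. Consequently,
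\[
d_H(B\times S)=\sum_{x\in B}d_H(\{x\}\times S)\ \ge\ \theta'b_SL_S\ \ge\ \theta'\Big(\frac{k}{1+\varepsilon}-M\Big)\ >\ \theta k+1
\]
for large $k$. Closing a path into a tour adds at most one crossing, so $\kappa>\theta k$ in all three settings.
\end{proof}

\begin{corollary}
For every $\varepsilon>0$ and every sufficiently large fixed $k$, it is NP-hard to distinguish $k$-crossing profiles from profiles that are not $(2-\varepsilon)k$-crossing. The same holds on trees.
\end{corollary}

The proof also shows that some thinness statement is unavoidable in Theorem~\ref{thm:approx}. Assuming $\mathrm P\ne\mathrm{NP}$, any constant-factor approximation on a line implies $\gamma<\infty$, and any such approximation in the graph setting implies the strong thin tree conjecture.

\section{Young's Rule}

In this section we show that the algorithm of \cite{CW} for two crossings cannot be extended to three. That algorithm rests on difference constraints between prefix sums of the voters who are kept. A third crossing lets us add two prefix sums.

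\begin{theorem}
For three-crossing profiles, the Young score problem is NP-complete and the Young winner problem is NP-hard, even if a three-crossing order is given.
\end{theorem}

\begin{proof}
Membership of the score problem in NP is clear. We reduce from positive 1-in-3 {\sc Sat} \cite[LO4]{GJ}, with variables $1,\dots,p$ and $q\ge1$ clauses. Let $N=(2q+2)p+1$ and $V=[4N]$. For a set $V'\subseteq V$ of kept voters, write $s_a=|V'\cap[a]|$. A \emph{test} is a subset of $V$, and $V'$ \emph{passes} it if exactly half of $V'$ lies in it.

First, include the tests $[a+1:a+2N]$ for $a\in[0:2N]$. They express $s_{a+2N}=s_a+|V'|/2$. Given these, the test $[1:a]\cup[d+1:b+2N]$ expresses $s_a+s_b=s_d$, whenever $a\le d\le2N$ and $b\le2N$. Using such tests, impose $s_2+s_{2i}=s_{2i+2}$ for all $i\in[N-1]$. Then
\[
s_{2i}=ie\qquad\text{and}\qquad s_{2i+1}=ie+x_i,
\]
where $e=s_2$ and $x_i\in\{0,1\}$ indicates whether voter $2i+1$ is kept. For clause number $g\in[q]$, with variables $i_1,i_2,i_3$, let $j=2gp$ and impose
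\begin{align*}
s_{2i_1+1}+s_{2(j-i_1)}&=s_{2j+1}, &&\text{that is, } x_{i_1}=x_j,\\
s_{2i_2+1}+s_{2j+1}&=s_{2(j+i_2)+1}, &&\text{that is, } x_{i_2}+x_j=x_{j+i_2},\\
s_{2i_3+1}+s_{2(j+i_2)+1}&=s_{2(j+i_2+i_3+1)}, &&\text{that is, } x_{i_3}+x_{j+i_2}=e.
\end{align*}

Suppose $V'$ passes all tests. If $e=0$, then $V'$ is empty. If $e=2$, then all $x_i$ equal $1$, which violates the second equation. If $e=1$, then $|V'|=2N$ and $x_1,\dots,x_p$ solve the formula. Conversely, a solution of the formula extends to all $x_i$ with $e=1$, since the auxiliary indices $j$ and $j+i_2$ exceed $p$ and are all distinct. Keep voters $2i+1$ and $2N+2i+1$ if $x_i=1$, and voters $2i+2$ and $2N+2i+2$ otherwise, for $0\le i<N$. This set passes all tests.

We now build the profile. Let $A$ be a test or the complement of a test. Membership in $A$ changes between $a$ and $a+1$ for at most three values of $a$. Taking the product over these values, and a suitable sign, the polynomial $\pm\prod_a(2v-2a-1)$ is positive on $A$ and negative on $V\setminus A$. Create a candidate with this polynomial for each such $A$, and a candidate $c$ with the zero polynomial. Voter $v$ ranks the candidates by decreasing value at $v$, breaking ties by a fixed order. The comparison of two candidates with polynomials $f$ and $f'$ is then the sign of $f-f'\pm\frac12$, which has degree at most three. So the profile is three-crossing. Moreover, $c$ is a weak Condorcet winner among $V'$ iff $V'$ passes all tests. The score of $c$ is thus $2N$ if the formula has a solution, and otherwise no nonempty $V'$ works.

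For the winner problem, replace each $a\ne c$ by five clones $a_1,\dots,a_5$, ranked consecutively. Split $V$ into five intervals of size at most $\lceil4N/5\rceil<N$. In the $i$-th interval, order the clones cyclically starting from $a_i$. Two clones cross at most twice, so the profile stays three-crossing, and the score of $c$ is unchanged. Clone $a_i$ is preferred to its cyclic predecessor only in the $i$-th interval. It can therefore be a weak Condorcet winner only among fewer than $2N$ voters, and its score exceeds $2N$. If the formula has a solution, then $c$ wins. Otherwise, the favorite of voter $1$ has a smaller score than $c$.
\end{proof}

\section{Dodgson's Rule}

In this section we show that Dodgson's rule becomes hard one step earlier than Young's. We begin with scores. The reduction uses three families of parallel lines, an idea borrowed from discrete tomography \cite{GGP}.

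\begin{theorem}\label{thm:dodgson}
The Dodgson score problem is NP-complete for single-crossing profiles.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from Numerical Matching with Target Sums, which is strongly NP-complete \cite[SP17]{GJ}. The input consists of three lists $(\alpha^1_l)$, $(\alpha^2_l)$, $(\alpha^3_l)$ of $N$ positive integers each, written in unary. The question is whether the first two lists can be permuted so that $\alpha^1_l+\alpha^2_l=\alpha^3_l$ for all $l$. Let $M$ be the largest input number.

Let $A=\{a^g_y: g\in[3],\,y\in[M]\}$. Define demands $\dem(a^g_y)=|\{l:\alpha^g_l\ge y\}|$, and let $P$ be their total. For $i,j\ge1$ with $i+j\le M$, put
\[
\Lambda_{ij}=\{a^1_y:y\le i\}\cup\{a^2_y:y\le j\}\cup\{a^3_y:y\le i+j\}.
\]
A multiset of these sets covers each $a\in A$ exactly $\dem(a)$ times iff its values of $i$, $j$ and $i+j$ are the three input lists, up to order. Such an \emph{exact cover} thus exists iff the instance is solvable, and it has $N$ members.

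For $u\in[-M:M]$, give $a^1_y$, $a^2_y$ and $a^3_y$ the heights $2y+u$, $2y-u$ and $y$. Let $\lambda_u$ rank $A$ by decreasing height, breaking ties by a fixed order. For $u=j-i$, the set $\Lambda_{ij}$ consists of the candidates of height at most $i+j$, so it is a bottom segment of $\lambda_u$. Heights are linear in $u$, so the sequence $\lambda_{-M},\dots,\lambda_M$ is single-crossing. It remains so when we append the reverse $\overline\lambda$ of $\lambda_{-M}$.

Each voter $v$ receives a ranking of $A$ and a bottom segment $\Lambda_v$ of it. There are three kinds of voters.
\begin{itemize}
\item For each $(i,j)$ there are $N$ \emph{choice voters} with ranking $\lambda_{j-i}$ and segment $\Lambda_{ij}$. Let $n_1$ be their total number.
\item For each $a\in A$ there are $\dem(a)$ \emph{pairs} of voters, one with ranking $\lambda_{-M}$ and one with ranking $\overline\lambda$. Each has as its segment the candidates it ranks below $a$. The two segments partition $A\setminus\{a\}$.
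\item There are $n_1+1$ \emph{full voters} with segment $A$.
\end{itemize}
Altogether there are $n=2h-1$ voters, where $h=P+n_1+1$. List the first two kinds along the single-crossing sequence above. Then insert the full voters, each copying the ranking of a neighbor, so that voter $h$ is full. Every $a\in A$ lies in the segments of exactly $h-\dem(a)$ non-choice voters.

Let $\omega=n|A|+n$, and let $T$ be a multiple of $h$ with $\omega P+n|A|\le T<\omega(P+1)$. Add a candidate $c$ and the following dummy candidates. Each non-full voter $v$ owns a \emph{cap} of $T+1$ dummies. Each choice voter also owns a \emph{toll} of $\omega|\Lambda_v|$ dummies. All other caps and tolls are empty. Voter $v$ ranks
\[
\text{high dummies}\ \succ\ A\setminus\Lambda_v\ \succ\ \text{cap of }v\ \succ\ \Lambda_v\ \succ\ \text{toll of }v\ \succ\ c\ \succ\ \text{low dummies}.
\]
Here a dummy owned by $w\ne v$ is \emph{high} if $w$ lies strictly between $v$ and $h$, and \emph{low} otherwise. Among the high dummies, and among the low ones, those with owner $w<h$ precede those with owner $w>h$. On the same side of $h$, dummies whose owner is closer to $h$ come first. Dummies with the same owner keep a fixed order, with the cap first.

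This profile is single-crossing. Candidate $c$ never crosses a member of $A$. A dummy with owner $w$ is above all of $A\cup\{c\}$ on one side of $w$ and below all of it on the other side. Dummies with owners on the same side of $h$ never cross. Dummies with owners $w<h<w'$ cross only between voters $w'-1$ and $w'$. Note also that $c$ beats every dummy. To become a Condorcet winner, $c$ must therefore pass each $a\in A$ in at least $h$ rankings, and this suffices.

Given an exact cover, select a distinct choice voter for each of its members. Raise $c$ just above $\Lambda_v$ for these voters and for all non-choice voters. This passes every $a$ exactly $h$ times, at a cost of at most $\omega P+n|A|\le T$.

Conversely, suppose that $T$ swaps suffice. Then $c$ passes no cap entirely, so in the ranking of $v$ it passes no member of $A\setminus\Lambda_v$. Let $V'$ be the set of choice voters in whose rankings $c$ passes a member of $A$. The segments of $V'$ must cover each $a$ at least $\dem(a)$ times. The tolls give $\omega\sum_{v\in V'}|\Lambda_v|\le T<\omega(P+1)$, so these segments have total size at most $P$. They form an exact cover.
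\end{proof}

The profile above has a Condorcet winner, so its winner problem is easy. With a second crossing, we can leave $c$ with a single rival of known score.

\begin{theorem}
The Dodgson winner problem is NP-hard for two-crossing profiles, even if a two-crossing order is given.
\end{theorem}

\begin{proof}
Start from the profile of Theorem~\ref{thm:dodgson}, and let $\Delta$ be its set of dummies. Add a candidate $z$, a set $Y$ of $T/h-1$ candidates, and sets $O,G_1,G_2,G_3$ of $T+1$ candidates each. Use three consecutive groups of $n$ voters, where every listed set is ranked in a fixed internal order:
\begin{align*}
\text{group 1:}\quad&\text{the original rankings}\succ O\succ z\succ G_1\succ G_2\succ G_3\succ Y,\\
\text{group 2:}\quad&z\succ G_2\succ G_3\succ G_1\succ Y\succ A\succ O\succ c\succ\Delta,\\
\text{group 3:}\quad&c\succ Y\succ z\succ G_3\succ G_1\succ G_2\succ A\succ O\succ\Delta.
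\end{align*}
A pair that involves a new candidate, or consists of $c$ and a member of $A$, does not cross inside any group. Every other pair crosses at most once in group 1 and is ordered identically in groups 2 and 3. So the profile is two-crossing.

Every candidate other than $c$ and $z$ is beaten by all members of some $G_i$, and so has score more than $T$. Candidate $z$ beats everyone except $c$, which it must pass in $h$ further rankings. Doing so costs $T/h$ per ranking in group 3 and more than $T$ in group 1. Hence the score of $z$ is exactly $T$. Candidate $c$ beats everyone outside $A$, and must pass each member of $A$ in $h$ further rankings. In group 2, reaching $A$ costs more than $T$. Thus $c$ is a winner iff its score in the original profile is at most $T$.
\end{proof}

\section{The Chamberlin--Courant Rule}

In this section we put the order from Theorem~\ref{thm:approx} to use. Let $\rho:V\times C\to\mathbb Q$ satisfy $\rho(v,c)\le\rho(v,c')$ whenever $c\succ_vc'$. The \emph{dissatisfaction} with a committee $W\subseteq C$ is $\sum_{v\in V}\min_{c\in W}\rho(v,c)$. The Chamberlin--Courant rule minimizes it over committees of a given size $t$. Although this is NP-hard for three crossings \cite{MSV}, a small enlargement of the committee removes the difficulty for every fixed $k$. Below, $\alpha$ is the inverse Ackermann function.

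\begin{proposition}
Fix $k$ and let $s=\lceil2Kk\rceil$. Given a $k$-crossing profile without a witnessing order, along with $\rho$ and $t$, one can find in polynomial time a committee of size $O(t\cdot2^{\alpha(t)^s})$ whose dissatisfaction is at most that of the best committee of size $t$.
\end{proposition}
\begin{proof}
Compute an $s$-crossing order by Theorem~\ref{thm:approx}. Along this order, write down each voter's favorite member of an optimal committee, and merge equal neighbors. No two candidates alternate in a subsequence of length $s+2$, since they would then cross $s+1$ times. We thus have a Davenport--Schinzel sequence of order $s$ on at most $t$ symbols, whose length is bounded by some $L=O(t\cdot2^{\alpha(t)^s})$ \cite{ASS}. Dynamic programming over prefixes finds the cheapest way to split the order into at most $L$ intervals and assign one candidate to each. The assigned candidates form the required committee.
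\end{proof}

\section{Conclusions and Future Work}

We showed that the crossing number of an election can be approximated within a constant factor, and that thinness constants govern the best factor achievable in polynomial time. The correspondence is exact on trees and holds up to a factor of $3/2$ on a line. For winner determination, the last tractable case is $k=2$ for Young's rule and $k=1$ for Dodgson's rule, unless $\mathrm P=\mathrm{NP}$.

The values of $\gamma$, $\tau$ and $\tau^*$ remain unknown, and any improved lower bound on them now yields a stronger hardness result with no further reduction. We leave open whether the threshold on a line is exactly $\gamma$. Our optimal algorithms estimate the crossing number without producing a tree, and it would be interesting to match their factors constructively. Finally, we expect the two winner problems to be complete for $\Theta_2^p$ in the hard cases, but have proved only NP-hardness.

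\end{document}
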